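\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ao}{a_{\bf 0}}
\newcommand{\aos}{a_{\bf 0}^*}
\newcommand{\no}{n_{\bf 0}}
\newcommand{\x}{{\bf r}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Gt}{\widetilde\Gamma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{$c$-Number Substitution and Gauge Symmetry Breaking\\
for All Stable Pair Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known justifications of Bogoliubov's substitution $\ao\to z$ in the
Hamiltonian require a potential with bounded Fourier coefficients. We
show that stability suffices, so that hard cores are allowed, if $\ao$
is pinned to $z$ by an energy penalty of any strength
$1\le\kappa\ll V$, with $V$ the volume. The pressure is unchanged and,
in a gauge breaking field, the best $|z|^2$ is the number of condensed
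particles. The range of $\kappa$, and our bounds on the pressure and on
the variance of $\ao$, are optimal in this generality. Condensation at
zero field is shown to be equivalent to symmetry breaking by fields of
order $1/V$. It implies symmetry breaking in the usual sense, and an
example shows that the converse can fail.
\end{abstract}

\maketitle

Bogoliubov's theory of the Bose gas \cite{bog} begins by treating the
annihilation operator $\ao$ of the zero-momentum mode as a complex
number $z$. This step contains two assertions: that the thermodynamics
is unchanged, and that the best value of $|z|^2$ is the expectation of
$\no=\aos\ao$. The second one ties Bose-Einstein condensation (BEC) to
the breaking of gauge symmetry. Both are theorems for soft potentials,
but the hypotheses exclude hard spheres and the Lennard-Jones
potential. Here we treat every stable pair potential.

Ginibre \cite{gin} proved the first assertion for integrable,
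superstable potentials. For hard cores he treated a variant in which the
substitution is made in $e^{-\beta H}$. The work closest to ours is that
of Lieb, Seiringer and Yngvason \cite{lsy}, who assume that the Fourier
coefficients of the potential are bounded by some $\varphi<\infty$. They
obtain the pressure with an error $O(\ln V/V)$, and they substitute
$o(V)$ modes at once. They also show that
$\av{\no}=|\av{\ao}|^2+o(V)$ for almost every fixed gauge breaking field
$\lambda$ (see also S\"ut\H{o} \cite{suto}), and that BEC implies
symmetry breaking. They raise the converse as a problem in \cite{lsy2}.
A hard core has to be cut off before their theorem applies. The bound
$\varphi$ is retained in \cite{wz}, the algebraic approach \cite{fpv}
makes assumptions about the infinite volume states, and the lattice
results \cite{griffiths,kt} concern bounded interactions.

We have three results. 1.) For every stable potential, pinning $M$ modes
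to $c$-numbers with strength $\kappa$ changes the pressure by at most
$C\sqrt{\kappa M/V}$. The literal substitution is the case
$\kappa=\infty$. An example shows that it is not valid in this
generality, and that $\kappa=o(V)$ is the exact range for one mode.

2.) A finite volume inequality, Eq.~(\ref{master}), identifies the
condensate with $|\av{\ao}|^2$ and with the best $|z|^2$. Averaged over
fields $\lambda\le\Lambda$, the variance of $\ao$ is at most
$C\sqrt{V/\Lambda}$. This is optimal, and it is $o(V)$ as soon as
$\Lambda\gg 1/V$. For the potentials of \cite{lsy} we reduce, on average
in $\lambda$, the error in the pressure to $O(1/V)$ and the error in $z$
from $o(\sqrt V)$ to $O(1)$.

3.) BEC at $\lambda=0$ is {\it equivalent} to symmetry breaking by
fields of order $1/V$, and it implies symmetry breaking in the usual
sense. Together with the recent preprint \cite{oai} on BEC, this gives
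spontaneous breaking of gauge symmetry in the dilute hard-sphere gas. We
also show that the converse asked for in \cite{lsy2} does not follow
from the hypotheses of \cite{lsy}, even in cubes.

The method is to remove a small fraction of {\it all} the particles and
to read off $z$ from the removed ones. No particle is ever inserted, and
this is why the size of the repulsion plays no role. The idea that
detecting a few atoms gives a condensate a phase comes from quantum
optics \cite{phase}. The doubling of Fock space is taken from
\cite{loc}, and the energy balance is related to Koltun's sum rule
\cite{koltun}. Our use of convexity in $\lambda$ follows
\cite{griffiths,lsy}. We work at a fixed temperature $1/\beta>0$.

Consider bosons in a box of volume $V\ge1$, with
\begin{equation}
H=T+U,\quad T=\sum_i t_i,\quad U=\sum_{i<j}v(\x_i,\x_j).
\end{equation}
The main case is $t=-\nabla^2$ with periodic boundary conditions, but we
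only use that $t\ge0$ and $\Tr e^{-\tau t}<\infty$ for $\tau>0$.
External fields and lattices are thus allowed, and $\ao$ may belong to
any normalized orbital. The symmetric measurable function $v$ may depend
on $V$ and may equal $+\infty$. Operators are defined by their quadratic
forms. Put
\begin{align}
H_\lambda&=H-\mu N+\lambda\sqrt V(\ao+\aos),\nonumber\\
e^{\beta Vp(\mu,\lambda)}&=\Tr e^{-\beta H_\lambda},\nonumber
\end{align}
where $N$ is the particle number. Our only hypotheses are stability and
a finite pressure slightly above $\mu$:
\begin{equation}\label{hyp}
U\ge-BN,\qquad p(\mu+s,0)\le K,
\end{equation}
with $B,s,K>0$ independent of $V$. Unless stated otherwise,
$0\le\lambda\le1$, and the constants $C,c>0$ depend only on
$\beta,B,s,K$. We write $p(\lambda)$ for $p(\mu,\lambda)$. The existence
of the thermodynamic limit (TL) is assumed only where we say so.

A {\it state} is a density matrix $\Gamma$ on Fock space in which
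$H+(B+1)N$ has finite expectation. Its entropy $S(\Gamma)$ is then
finite. We write $\Gamma(A)=\Tr\Gamma A$. By (\ref{hyp}),
$H-\mu N\ge\theta(H+BN)+sN/2-KV$ for small $\theta>0$, so the Gibbs
state $G_\lambda$ is a state. Its expectations are denoted by
$\av{\cdot}_\lambda$. The excess free energy
\begin{equation}
\Delta_\lambda(\Gamma)=\Gamma(H_\lambda)-\beta^{-1}S(\Gamma)+Vp(\lambda)
\end{equation}
is nonnegative, being $1/\beta$ times the entropy of $\Gamma$ relative
to $G_\lambda$. Completing a square gives
$H_\lambda\ge H-(\mu+s)N+sN/2-2\lambda^2V/s$, and the vacuum gives
$p\ge0$. Hence, for all real $\lambda$ and all states,
\begin{equation}\label{apriori}
\begin{split}
0\le p(\lambda)&\le C(1+\lambda^2),\\
\Gamma(N)&\le C\big[(1+\lambda^2)V+\Delta_\lambda(\Gamma)\big].
\end{split}
\end{equation}

Let $a_0=\ao,a_1,\dots,a_{M-1}$ belong to orthonormal orbitals, and for
$z\in\mathbb C^M$ let
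\begin{equation}\nonumber
Q(z)=\sum_j(a_j^*-z_j^*)(a_j-z_j).
\end{equation}
The expectation $\Gamma(Q(z))$ is smallest at $z_j=\Gamma(a_j)$. For
one mode,
\begin{equation}\label{var}
\Gamma(Q(z))=\Gamma(\no)-|\Gamma(\ao)|^2+|\Gamma(\ao)-z|^2 .
\end{equation}

Fix an integer $\ell\ge2$ and put $\eta=1-1/\ell$. The one-particle map
$f\mapsto\sqrt\eta f\oplus\sqrt{1-\eta}f$ induces an isometry $I$ from
Fock space $\mathcal F$ into $\mathcal F\otimes\mathcal F$. Let $\Gt$ be
the restriction of $I\Gamma I^*$ to the first factor. It results from
$\Gamma$ by removing each particle independently with probability
$1/\ell$. The expectation of a one-body operator is multiplied by
$\eta$, that of $U$ by $\eta^2$, and that of $\ao$ by $\sqrt\eta$.

Our main tool is the following decomposition. {\it For every state
$\Gamma$ there are a probability distribution of $z\in\mathbb C^M$, with
expectation $\mathbb E$, and states $\Gamma_z$ such that
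$\Gt=\E\Gamma_z$ and}
\begin{align}
\E\Gamma_z(Q(z))&=M(\ell-1),\label{dec1}\\
\E\Delta_\lambda(\Gamma_z)&\le
C\big[\Delta_\lambda(\Gamma)+V/\ell+M\big].\label{dec2}
\end{align}

To prove this, let $a_j$ act on the first factor and let $b_j$ be its
copy on the second. Let $\Omega$ be $I\Gamma I^*$ with all other modes
of the second factor traced out. Using the coherent states $|u\rangle$
of the $b_j$, define a probability density $w$, with respect to
$\pi^{-M}$ times Lebesgue measure, and normalized $\Gamma_z$ by
\begin{equation}\nonumber
w(u)\,\Gamma_z=\langle u|\Omega|u\rangle,\qquad z=\sqrt{\ell-1}\,u .
\end{equation}
The coherent states resolve the identity, so $\E\Gamma_z=\Gt$.
Integration against $|u\rangle\langle u|$ turns $u_j$ into $b_j$ and
$|u_j|^2$ into $b_j^*b_j+1$. With $d_j=a_j-\sqrt{\ell-1}\,b_j$, the left
side of (\ref{dec1}) is therefore $\sum_j\Omega(d_j^*d_j)+M(\ell-1)$.
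Since $d_jI=0$, (\ref{dec1}) follows.

For (\ref{dec2}) we need two entropy bounds. The first is
\begin{equation}\label{ent1}
S(\Gt)\ge\eta S(\Gamma).
\end{equation}
This is a special case of an inequality of K\"onig and Smith \cite{ks},
and it has a short direct proof. Map $\Gamma$ into
$\mathcal F^{\otimes\ell}$ by means of
$f\mapsto\ell^{-1/2}(f,\dots,f)$. The result is symmetric in the
factors. Let $S_k<\infty$ be the entropy of $k$ of them. Strong
subadditivity \cite{ssa} says that $S_k$ is concave in $k$. Also
$S_0=0$, and since isometries preserve entropy, $S_\ell=S(\Gamma)$ and
$S_{\ell-1}=S(\Gt)$. This gives (\ref{ent1}).

The second is Holevo's type of bound,
\begin{equation}\label{ent2}
S(\Gt)-\E S(\Gamma_z)\le S(\Omega^b),
\end{equation}
where $\Omega^b$ is the restriction of $\Omega$ to the modes $b_j$. The
left side is the mean entropy of $\Gamma_z$ relative to $\Gt$. If we
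purify $\Omega$ and attach the purifying system to the first factor,
this quantity can only increase \cite{ssa}. The conditional states are
then pure and their mean has entropy $S(\Omega^b)$, which proves
(\ref{ent2}). A mode with mean occupation $n$ has entropy at most
$1+\ln(1+n)$, so $S(\Omega^b)\le M+\Gamma(N)/\ell$.

By (\ref{ent1}) and the scaling of the expectations,
\begin{multline}\nonumber
\Delta_\lambda(\Gt)\le\eta\Delta_\lambda(\Gamma)
+(1-\eta)\big[Vp(\lambda)-\eta\Gamma(U)\big]\\
+(\sqrt\eta-\eta)\lambda\sqrt V\,\Gamma(\ao+\aos).
\end{multline}
The interaction appears with a minus sign, so its lower bound in
(\ref{hyp}) is all we need. The right side is at most
$\Delta_\lambda(\Gamma)+C[V+\Gamma(N)]/\ell$. Adding (\ref{ent2}) and
using (\ref{apriori}), we obtain (\ref{dec2}).

We turn to the first result. With a hard core, $N$ is bounded on vectors
of finite energy, so none of them satisfies $\ao\Psi=z\Psi$ with
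$z\ne0$. We therefore impose this condition by a penalty, and define
\begin{equation}
e^{\beta Vp_\kappa}=\max_{z\in\mathbb C^M}
\Tr\exp\big[-\beta\big(H_\lambda+\kappa Q(z)\big)\big].
\end{equation}
For $\kappa=\infty$ the form $H_\lambda$ is restricted to the kernel of
$Q(z)$. This is the replacement $a_j\to z_j$, $a_j^*\to z_j^*$, and for
one mode $p_\infty$ is the pressure $p^{\max}$ of \cite{lsy}. {\it Under
(\ref{hyp}), and for $1\le\kappa\le V/M$,}
\begin{equation}\label{pressure}
0\le p-p_\kappa\le C\sqrt{\kappa M/V}.
\end{equation}
Indeed, by the Gibbs variational principle,
\begin{equation}\label{minim}
V(p-p_\kappa)=\min_{z,\Gamma}
\big[\Delta_\lambda(\Gamma)+\kappa\Gamma(Q(z))\big].
\end{equation}
(The minimum over $\Gamma$ is continuous in $z$ and, by
(\ref{apriori}), tends to infinity with $|z|$.) Decompose $G_\lambda$
and use the pairs $(z,\Gamma_z)$ in (\ref{minim}). The mean of the
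bracket is at most $\kappa M\ell+C(V/\ell+M)$, and
$\ell=1+\lceil\sqrt{V/\kappa M}\,\rceil$ gives (\ref{pressure}).

Let $G^*$ be a minimizing state in (\ref{minim}), and let $z_{\max}$ be
the corresponding value of $z_0$. Then $z_{\max}=G^*(\ao)$ and
$G^*(Q)\le C\sqrt{MV/\kappa}$. For one mode we can thus keep the correct
pressure while the variance of $\ao$ grows as slowly as we please.

The second result concerns the true Gibbs state, without any penalty.
{\it For every state $\Gamma$ and all $0<\delta\le1$,}
\begin{equation}\label{master}
\Gamma(\no)\le|\av{\ao}_{\lambda+\delta}|^2
+C\sqrt{\frac V\delta}+C\,\frac{\Delta_\lambda(\Gamma)}\delta .
\end{equation}
{\it Moreover, $D(\lambda)=\av{\no}_\lambda-|\av{\ao}_\lambda|^2$
satisfies}
\begin{equation}\label{average}
\frac1\Lambda\int_0^\Lambda D(\lambda)\,d\lambda\le
C\sqrt{\frac V\Lambda}\qquad(0<\Lambda\le1).
\end{equation}

Let $m=\frac12\partial_\lambda p=-V^{-1/2}{\rm Re}\av{\ao}_\lambda$.
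This is an odd, nondecreasing function on $\mathbb R$, and
$|m(\lambda)|\le C(1+|\lambda|)$ by (\ref{apriori}). Write
$\Gamma(\ao)=-\sqrt V\,xe^{i\theta}$ with $x\ge0$. A gauge
transformation of $\Gamma$ removes $\theta$ and preserves $S(\Gamma)$
and $\Gamma(H-\mu N)$. Since $\Delta_{\lambda+\delta}\ge0$ for the
transformed state, we have for every real $\delta$
\begin{equation}\label{legendre}
\frac{\Delta_\lambda(\Gamma)}{2V}\ge\lambda x(1-\cos\theta)
+\int_0^\delta[x-m(\lambda+\tau)]\,d\tau .
\end{equation}
The choice $\Gamma=G_\lambda$, $\delta=0$ shows that
$\av{\ao}_\lambda=-\sqrt V\,m(\lambda)$. (Both sides vanish at
$\lambda=0$.) For $\delta>0$ we get
\begin{equation}\label{linear}
m(\lambda-\delta)-\frac{\Delta_\lambda(\Gamma)}{2\delta V}\le x\le
m(\lambda+\delta)+\frac{\Delta_\lambda(\Gamma)}{2\delta V}.
\end{equation}
By (\ref{apriori}), $x\le C$ if $\Delta_\lambda(\Gamma)\le V$, and
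$Vx^2\le C\Delta_\lambda(\Gamma)$ otherwise. In either case, for
$\delta\le1$,
\begin{equation}\nonumber
|\Gamma(\ao)|^2\le Vm(\lambda+\delta)^2+C\Delta_\lambda(\Gamma)/\delta .
\end{equation}
We apply this to each $\Gamma_z$, with $M=1$, and use
(\ref{var})--(\ref{dec2}):
\begin{equation}\nonumber
\eta\Gamma(\no)\le Vm(\lambda+\delta)^2+\ell
+\frac C\delta\Big[\Delta_\lambda(\Gamma)+\frac V\ell+1\Big].
\end{equation}
The missing term $\Gamma(\no)/\ell$ is controlled by (\ref{apriori}).
Taking $\ell=1+\lceil\sqrt{V/\delta}\,\rceil$ proves (\ref{master}) for
$\delta\ge1/V$. For smaller $\delta$ it follows from (\ref{apriori}).

For (\ref{average}) we use the maximal susceptibility
\begin{equation}\nonumber
\chi(\lambda)=1+\sup_{\tau\ne0}\frac{m(\lambda+\tau)-m(\lambda)}\tau .
\end{equation}
The quotient is at most $C$ for $|\tau|\ge1$, and the measure $dm$ has
mass at most $C$ on $[-1,2]$. The Hardy-Littlewood maximal inequality
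therefore gives
\begin{equation}\label{weak}
\big|\{\lambda\in[0,1]:\chi(\lambda)>y\}\big|\le C/y\qquad(y>0).
\end{equation}
In (\ref{legendre}) take $\delta=(x-m)/\chi$. The integral is then at
least $(x-m)^2/2\chi$. Since $m\le\lambda\chi$ and
$|xe^{i\theta}-m|^2=(x-m)^2+2xm(1-\cos\theta)$, every state satisfies
\begin{equation}\label{quad}
|\Gamma(\ao)-\av{\ao}_\lambda|^2\le\chi(\lambda)\,\Delta_\lambda(\Gamma).
\end{equation}
Now decompose $\Gamma=G_\lambda$, with $M=1$. By
(\ref{var})--(\ref{dec2}) and (\ref{quad}),
\begin{equation}\nonumber
\eta D\le\Gt\big(Q(\av{\ao}_\lambda)\big)\le\ell+C\chi\,(V/\ell+1).
\end{equation}
With $\ell=1+\lceil\sqrt{\chi V}\,\rceil$ this gives
$D\le C\sqrt{\chi V}$ if $\chi\le V$. If $\chi>V$ the same bound holds
by (\ref{apriori}). Finally, (\ref{weak}) implies
$\int_0^\Lambda\sqrt\chi\,d\lambda\le C\sqrt\Lambda$, and
(\ref{average}) is proved.

Suppose that $p$ has a TL which is differentiable at $\lambda$, and that
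$\kappa\ge1$ and $\kappa M=o(V)$. By convexity, $m(\lambda\pm\delta)$
approach $\lim_V m(\lambda)$ when first $V\to\infty$ and then
$\delta\to0$. Using (\ref{master}) for $G_\lambda$ and (\ref{linear})
for $G^*$, we conclude that
\begin{equation}\label{three}
\lim\frac{\av{\no}_\lambda}V=\lim\frac{|\av{\ao}_\lambda|^2}V
=\lim\frac{|z_{\max}|^2}V .
\end{equation}
This is the identity of \cite{lsy}, now for every stable potential.

Inequality (\ref{quad}) also sharpens the literal substitution. {\it In
a periodic box, let $v=v(\x-\x')$ have Fourier coefficients bounded by
$\varphi$, and take $M=1$, $\kappa=\infty$. Then}
\begin{equation}\label{bounded}
\int_0^1\!\Big[V(p-p_\infty)+\sqrt D
+|z_{\max}-\av{\ao}_\lambda|\Big]d\lambda\le C,
\end{equation}
{\it where $C$ now depends also on $\varphi$ and $\mu$.} For the ideal
gas with $\mu<0$ the first two terms are positive constants, so the
order is optimal.

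For the proof we use the coherent states of $\ao$ itself. Put
$w(z)\Gamma_z'=\langle z|G_\lambda|z\rangle$ and
$\Gamma_z=|z\rangle\langle z|\otimes\Gamma_z'$. It is shown in
\cite{lsy} that the upper and lower symbols of $H_\lambda$ differ by at
most $|\mu|+2\varphi(|z|^2+N-\no+\frac12)/V$. Averaged in $w\Gamma_z'$,
the upper symbol gives $\av{H_\lambda}_\lambda$ and the lower one gives
$\E\Gamma_z(H_\lambda)$. These two numbers thus differ by at most $C$.
The mode $\ao$ has entropy at most $1+\ln(1+D)$, as one sees after
shifting it by $\av{\ao}_\lambda$. By subadditivity and the argument for
(\ref{ent2}), $S(G_\lambda)-\E S(\Gamma_z)$ is at most twice this. Hence
\begin{equation}\nonumber
V(p-p_\infty)\le\E\Delta_\lambda(\Gamma_z)\le C\ln(2+D).
\end{equation}
By (\ref{quad}), $D+1=\E|z-\av{\ao}_\lambda|^2\le C\chi\ln(2+D)$, which
forces $\ln(2+D)\le C\ln2\chi$. Applying (\ref{quad}) also to $G^*$, we
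see that the integrand in (\ref{bounded}) is at most
$C\sqrt{\chi\ln2\chi}$. Its integral is bounded by (\ref{weak}).

Under (\ref{hyp}) alone, neither (\ref{average}) nor (\ref{pressure})
with $M=1$ can be improved. Take two sites, with occupation numbers
$\no$ and $n_1$, regard $V$ as a large parameter, and let
\begin{equation}\nonumber
H=X^2+\no^2/V,\qquad X=\no-n_1,\qquad\mu=1 .
\end{equation}
With $T=N+\no/V$, the rest is a pair interaction $U\ge-N$, and
(\ref{hyp}) holds. A Hermitian matrix is bounded above by the diagonal
matrix of its absolute row sums, so
\begin{equation}\label{row}
z^*\ao+z\aos\le2|z|\sqrt{\no+1}.
\end{equation}
Consequently $H_\lambda\ge\frac12(X^2-1)+e(\no)$, where
$e(k)=k^2/V-2k-2\lambda\sqrt{V(k+1)}$. Let $k_0\in[V/2,2V]$ be an
integer minimizer of $e$, and assume $\lambda V\ge(\ln V)^2$.

As a trial vector take $n_1=k_0$, and give $\no=k_0+j$ an amplitude
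proportional to $(-1)^j(W-|j|)_+$. Its energy is at most
$e(k_0)+C(W^2+\lambda V/W^2)$. With $W=\lceil(\lambda V)^{1/4}\rceil$ we
get $-Vp(\lambda)\le e(k_0)+C\sqrt{\lambda V}$. Since $e''\ge2/V$, the
trace of $\exp\{-\beta[X^2/4+e(\no)-e(k_0)]\}$ is at most $C\sqrt V$.
The variational principle now gives, for every state,
\begin{equation}\nonumber
\Gamma(X^2)\le4\Delta_\lambda(\Gamma)+C\sqrt{\lambda V}.
\end{equation}
The same trace bound at $\lambda=0$ gives $Vp(0)\le V+C\ln V$. Since
$e(k_0)\le e(\lfloor V\rfloor)$ and $\Delta_0(\Gamma)\ge0$,
\begin{align}
2\lambda\sqrt V|\Gamma(\ao)|
&\ge V[p(\lambda)-p(0)]-\Delta_\lambda(\Gamma)\nonumber\\
&\ge2\lambda V-C\sqrt{\lambda V}-\Delta_\lambda(\Gamma).\nonumber
\end{align}
On the other hand, $\ao=[\ao-z,X]$ implies
$|\Gamma(\ao)|^2\le4\Gamma(X^2)\,\Gamma(Q(z)+1)$. So, whenever
$\Delta_\lambda(\Gamma)\le\lambda V$,
\begin{equation}\label{uncert}
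\big[\Delta_\lambda(\Gamma)+\sqrt{\lambda V}\big]\,\Gamma(Q(z)+1)\ge cV .
\end{equation}
For $G_\lambda$ this says $D+1\ge c\sqrt{V/\lambda}$, which matches
(\ref{average}) for $\Lambda V\ge2(\ln V)^2$. For $G^*$ and $\lambda=1$
it says that $R=V(p-p_\kappa)$ either exceeds $V$ or obeys
$(R+\sqrt V)(R+\kappa)\ge c\kappa V$. Thus
$p-p_\kappa\ge c\sqrt{\kappa/V}$ for $C\le\kappa\le V/C$. As $R$
increases with $\kappa$, the limiting pressure is correct only if
$\kappa=o(V)$.

Our third result is about $\lambda=0$. Suppose that $p$ has a TL, and
let $2\sigma$ be its right derivative at $\lambda=0$. Then $\sigma$ is
Bogoliubov's quasi-average, the limit of $m(\lambda)$ as first
$V\to\infty$ and then $\lambda\downarrow0$. Symmetry breaking in the
usual sense means $\sigma>0$. {\it It is characterized by}
\begin{equation}\label{sigma}
\sigma^2=\max\Big\{\limsup_{V\to\infty}\frac{\Gamma(\no)}V:\
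\Delta_0(\Gamma)=o(V)\Big\},
\end{equation}
{\it the maximum being over sequences of states. In particular,
$\limsup\av{\no}_0/V\le\sigma^2$.} That no sequence exceeds $\sigma^2$
is (\ref{master}) at $\lambda=0$. The value $\sigma^2$ is attained by
$G_\lambda$ with $\lambda\to0$ slowly, because
\begin{equation}\label{relent}
\Delta_0(G_\lambda)=2\lambda Vm(\lambda)-V[p(\lambda)-p(0)]\le C\lambda V .
\end{equation}

The freedom to choose $\Gamma$ lets us start from the canonical
ensemble. The main theorem of \cite{oai} concerns hard spheres of
diameter $r_0$ in three-dimensional periodic cubes of side $L$. It
states that for each sufficiently small density $\rho$ there is a
$\beta<\infty$ at which the canonical Gibbs states $\Gamma$ have
$\rho_0\equiv\liminf\Gamma(\no)/V>0$. Choose $\mu$ as the slope of a
tangent to the free energy density at $\rho$. Then
$\Delta_0(\Gamma)=o(V)$ by the equivalence of ensembles \cite{ruelle}.

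(That equivalence is usually stated for Dirichlet conditions, but it
carries over to the torus. A Dirichlet cube of side $L-r_0$ embeds in
the torus. Conversely, multiply a periodic wave function in each
variable by a cutoff $\phi$ with
$\sum_{{\bf n}\in\mathbb Z^3}\phi(\x+L{\bf n})^2=1$, supported in a cube
of side $L+\sqrt L$. This is an isometry that respects the hard cores
and costs an energy $O(1/L)$ per particle.)

Granting \cite{oai}, which is used only here, (\ref{master}) shows that
{\it the dilute hard-sphere gas breaks gauge symmetry at positive
temperature:}
\begin{equation}\nonumber
\liminf_{V\to\infty}V^{-1}|\av{\ao}_\lambda|^2\ge\rho_0>0
\quad\text{for every }\lambda>0 .
\end{equation}

An exact converse holds for weaker fields. By (\ref{hyp}),
$\av{e^{\beta sN}}_0\le e^{\beta KV}$. Along a subsequence of boxes,
therefore, the distribution of $\no/V$ in $G_0$ converges, together with
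its mean, to a probability measure of compact support. Let $\rho_*$ be
the largest point of that support. There is BEC along the subsequence
exactly when $\rho_*>0$. {\it Along any such subsequence,}
\begin{equation}\label{equiv}
\lim_{h\to\infty}\limsup_{V\to\infty}
\Big|\,V^{-1}|\av{\ao}_{h/V}|^2-\rho_*\Big|=0 .
\end{equation}
The edge of the support also serves as the order parameter in Tasaki's
study of lattice ground states \cite{tasaki}.

For the upper bound fix $h,\epsilon>0$ and put $\lambda=h/V$. Let $P$
project onto $\no>(\rho_*+\epsilon)V$, so that $\av P_0\to0$. Let
$A=(N-KV/s)_+$, which commutes with $H$ and has
$\av{e^{\beta sA}}_0\le2$. Monotonicity of relative entropy and the
variational principle show, respectively, that
$\av P_\lambda\ln(1/\av P_0)$ and $\beta s\av A_\lambda$ are at most
$\beta\Delta_0(G_\lambda)+\ln2$. This is bounded in $V$ by
(\ref{relent}). Since $\no\le(\rho_*+\epsilon)V+KVP/s+A$, we obtain
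$\limsup m(h/V)^2\le\rho_*$.

For the lower bound decompose $\Gamma=G_0$, with $M=1$ and $\lambda=0$.
By (\ref{linear}),
$V^{-1/2}|\Gamma_z(\ao)|\le m(h/V)+\Delta_0(\Gamma_z)/2h$. By
(\ref{row}), $(\sqrt{\no+1}-|\alpha|)^2\le Q(\alpha)+1$, and we use this
with $\alpha=\Gamma_z(\ao)$. Then (\ref{var})--(\ref{dec2}) give
\begin{equation}\nonumber
\Gt\Big(\big[\sqrt{\no/V}-m(h/V)\big]_+\Big)\le
\sqrt{\frac\ell V}+\frac Ch\Big(\frac V\ell+1\Big).
\end{equation}
The distribution of $\no$ in $\Gt$ is a binomial thinning of that in
$G_0$, with at most $CV/\ell$ particles removed on average. Replacing
$\Gt$ by $G_0$ thus changes the left side by at most $C/\sqrt\ell$. With
$\ell=\lceil Vh^{-2/3}\rceil$ and $h\ge1$,
\begin{equation}\nonumber
\limsup_{V\to\infty}\Big\langle\big[\sqrt{\no/V}-m(h/V)\big]_+
\Big\rangle_0\le Ch^{-1/3}.
\end{equation}
The event $\sqrt{\no/V}>\sqrt{\rho_*}-\epsilon$ keeps a positive
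probability in the limit, independent of $h$. Hence
$\liminf m(h/V)\ge\sqrt{\rho_*}-2\epsilon$ for large $h$, and
(\ref{equiv}) is proved.

It remains to ask, as in \cite{lsy2}, whether $\sigma>0$ implies BEC.
This is known to fail in very elongated boxes and for some nonlocal
interactions \cite{wz}. {\it It can also fail in periodic cubes, for a
nonnegative, translation invariant pair potential with $\varphi=1$.} In
three dimensions let
\begin{equation}\label{example}
v(\x)=V^{-1}\big[1-g\cos(2\pi r_1/L)\big],\quad0\le g\le\tfrac12 ,
\end{equation}
and let $\mu$ exceed the critical density $\rho_c$ of the ideal gas. At
$g=0$ this is the mean-field gas, whose pressure has a TL, with
$\sigma^2=\mu-\rho_c$ \cite{mf}. Since $H_\lambda-N^2/8V$ has a bounded
pressure, $\av{N^2}_\lambda\le CV^2$, and so $g$ changes the pressure by
at most $Cg$. We show below that $\av{\no}_0/V\to0$ for each fixed
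$g>0$. If $g\to0$ slowly enough as $L\to\infty$, there is then no BEC,
although $\sigma^2=\mu-\rho_c>0$.

Cut the cube into $J$ equal slabs perpendicular to the first axis. Let
$y_j$ be the density in slab $j$ of the particles occupying its constant
orbital, and $u_j$ the density of the others. These operators commute.
For a vector $\rho=(\rho_j)$ write $\bar\rho=J^{-1}\sum_j\rho_j$ and
$\hat\rho=J^{-1}\sum_je^{2\pi ij/J}\rho_j$. Up to an error
$CN^2/JV+N/V$, the operator $U-\mu N$ equals $V\mathcal G(u+y)$, where
\begin{equation}\nonumber
\mathcal G(\rho)=\tfrac12\bar\rho^2-\tfrac g2|\hat\rho|^2-\mu\bar\rho .
\end{equation}
Let $f$ be the free energy density of the ideal gas. It is continuous,
bounded and nonincreasing. Put
$\Phi=\min_{\rho_j\ge0}[\overline{f(\rho)}+\mathcal G(\rho)]$. A
minimizer has $\bar\rho\le C$, and ideal gas trial states in Dirichlet
slabs give $-p(0)\le\Phi+C/J+o(1)$.

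Let $Y=\bar y^2-|\hat y|^2\ge0$, and move all of $y$ into one slab,
choosing slab $j$ with probability $y_j/J\bar y$. This leaves
$\bar\rho$ fixed and raises the mean of $|\hat\rho|^2$ by $Y$. The new
$\overline{f(\rho)}$ is at most $\overline{f(u)}$. Therefore
\begin{equation}\label{move}
\overline{f(u)}+\mathcal G(u+y)\ge\Phi+gY/2 .
\end{equation}
Let $T'\le T$ be the kinetic energy with Neumann conditions on the
slabs. At fixed $u,y$, the trace of $e^{-\beta T'}$ is at most
$\exp\{-\beta V[\overline{f(u)}-o(1)]\}$. The error is uniform, because
the canonical Neumann free energies are monotone in the density and
converge to the continuous $f$ on $[0,\infty]$. Only polynomially many
$(u,y)$ matter, as $\mathcal G-gY/4\ge\bar\rho^2/8-\mu\bar\rho$. By
(\ref{move}), the free energy of $T'+V(\mathcal G-gY/4)$ is thus at
least $V\Phi-o(V)$. Using $G_0$ as a trial state for it, we find
$\limsup\av Y_0\le C/gJ$.

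Row sums in the occupation numbers of the slab orbitals give, as in
(\ref{row}), $\no\le2V(\overline{\sqrt y})^2+2J$. The Schwarz
inequality with the weights $J^{-1}+1-\cos(2\pi(j-k)/J)$ gives
\begin{equation}\nonumber
\big(\overline{\sqrt y}\big)^4=\Big(J^{-2}\sum_{j,k}\sqrt{y_jy_k}\Big)^2
\le C\sqrt J\,\big(Y+\bar y^2/J\big).
\end{equation}
Hence $\limsup\av{\no}_0/V\le Cg^{-1/2}J^{-1/4}$ for every $J$, which
proves the claim.

The potential (\ref{example}) depends on the volume. For a fixed short
range potential in cubes we have neither proved nor disproved that
$\sigma>0$ implies BEC. By (\ref{equiv}), that problem is exactly the
question of whether order produced by arbitrarily small fixed fields is
already produced by fields $h/V$ with $h$ large.

\begin{thebibliography}{99}

\bibitem{bog} N.~N. Bogoliubov, J. Phys. (USSR) {\bf 11}, 23 (1947).

\bibitem{gin} J. Ginibre, Commun. Math. Phys. {\bf 8}, 26 (1968).

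\bibitem{lsy} E.~H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev.
Lett. {\bf 94}, 080401 (2005); math-ph/0412023.

\bibitem{suto} A. S\"ut\H{o}, Phys. Rev. Lett. {\bf 94}, 080402 (2005).

\bibitem{lsy2} E.~H. Lieb, R. Seiringer, and J. Yngvason, Rep. Math.
Phys. {\bf 59}, 389 (2007).

\bibitem{wz} W.~F. Wreszinski and V.~A. Zagrebnov, arXiv:1607.03024 and
arXiv:1704.00190, and references therein.

\bibitem{fpv} M. Fannes, J.~V. Pul\'e, and A. Verbeure, Helv. Phys. Acta
{\bf 55}, 391 (1982).

\bibitem{griffiths} R.~B. Griffiths, Phys. Rev. {\bf 152}, 240 (1966).

\bibitem{kt} T. Koma and H. Tasaki, Commun. Math. Phys. {\bf 158}, 191
(1993).

\bibitem{oai} OpenAI, {\it Bose--Einstein condensation at positive
temperature in the dilute hard-sphere gas}, preprint (October 5, 2026),
github.com/openai/math.

\bibitem{phase} J. Javanainen and S.~M. Yoo, Phys. Rev. Lett. {\bf 76},
161 (1996); Y. Castin and J. Dalibard, Phys. Rev. A {\bf 55}, 4330
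(1997).

\bibitem{loc} J. Derezi\'nski and C. G\'erard, Rev. Math. Phys.
{\bf 11}, 383 (1999); M. Lewin, J. Funct. Anal. {\bf 260}, 3535 (2011).

\bibitem{koltun} D.~S. Koltun, Phys. Rev. Lett. {\bf 28}, 182 (1972).

\bibitem{ks} R. K\"onig and G. Smith, IEEE Trans. Inf. Theory {\bf 60},
1536 (2014).

\bibitem{ssa} E.~H. Lieb and M.~B. Ruskai, J. Math. Phys. {\bf 14}, 1938
(1973); G. Lindblad, Commun. Math. Phys. {\bf 40}, 147 (1975).

\bibitem{ruelle} D. Ruelle, {\it Statistical Mechanics: Rigorous
Results} (Benjamin, New York, 1969), Sect.~3.5.

\bibitem{tasaki} H. Tasaki, J. Stat. Phys. {\bf 174}, 735 (2019).

\bibitem{mf} V.~A. Zagrebnov and J.-B. Bru, Phys. Rep. {\bf 350}, 291
(2001); A. S\"ut\H{o}, Phys. Rev. A {\bf 71}, 023602 (2005).

\end{thebibliography}

\end{document}
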